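\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\vis}{\operatorname{vis}}

\begin{document}

\title{An Almost Linear Bound for Guarding Galleries\\ Where Every Point Sees a Large Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a simple polygon in which every point sees at least a $1/r$ fraction of the area. We prove that $O(r\,\alpha(r))$ guards suffice to cover $P$, where $\alpha$ is the inverse Ackermann function. This is optimal up to the factor $\alpha(r)$. Kalai and Matou\v sek obtained the bound $O(r\log r)$ in 1997, and later work on the VC-dimension of visibility regions has improved only its constant. If every point of $P$ lies in a convex subset holding a $1/r$ fraction of the area, we obtain the optimal bound $O(r)$. The bound $O(r\,\alpha(r))$ extends to all compact sets in the plane with a fixed number of holes.
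\end{abstract}

\section{Introduction}

The art gallery problem asks for few points, called guards, that together see a given simple polygon $P$; see O'Rourke~\cite{OR}. Two points see each other if the segment between them lies in the closed set $P$. We write $\vis(x)$ for the set of points seen by $x$, and $|X|$ for the area of a set $X$.

Kavraki, Latombe, Motwani and Raghavan~\cite{KLMR} asked how many guards are needed if $|\vis(x)|\ge |P|/r$ holds for all $x\in P$. A comb with $r$ long teeth shows that $\Omega(r)$ guards can be necessary. Kalai and Matou\v sek~\cite{KM} proved that $O(r\log r)$ are sufficient, by showing that visibility regions have bounded VC-dimension $d$. The constant in their bound is proportional to $d$, which motivated a series of papers on the value of $d$~\cite{V98,GK,AH}. But no estimate of $d$ affects the factor $\log r$.

In this paper we replace this factor with the inverse Ackermann function $\alpha(r)\ge1$.

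\begin{theorem}\label{main-theo}
For every simple polygon $P$ and every $r\ge1$ there is a set of $O(r\,\alpha(r))$ guards in $P$ that sees each point $x\in P$ with $|\vis(x)|\ge |P|/r$.
\end{theorem}

The main step is an optimal bound for points that see a large convex set.

\begin{theorem}\label{convex-theo}
For every simple polygon $P$ and every $r\ge1$ there is a set of $O(r)$ guards in $P$ that sees each point contained in a convex subset of $P$ of area at least $|P|/r$.
\end{theorem}

The constants are absolute; in particular, they do not depend on the number of vertices. Theorem~\ref{main-theo} carries over to general galleries. A \emph{hole} of a compact set is a bounded component of its complement.

\begin{corollary}\label{holes-cor}
Let $h,r\ge1$, and let $X$ be a compact set in the plane that has positive area and at most $h$ holes. Then there is a set of $O(h^3r\,\alpha(hr))$ guards in $X$ that sees each point $x\in X$ with $|\vis(x)|\ge|X|/r$.
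\end{corollary}

It is essential that guards may stand in the interior. In Section~\ref{holes-sec} we show that $\Omega(r\log r)$ guards can be necessary if they are confined to the boundary, even in the situation of Theorem~\ref{convex-theo}.

\section{Related Work}

Kalai and Matou\v sek~\cite{KM} combined their bound on $d$ with the $\varepsilon$-net theorem of Haussler and Welzl~\cite{HW}, by which $O(d\,r\log r)$ random points form a guard set. Valtr~\cite{V98} proved $6\le d\le23$ and obtained $O(r\log r\log h)$ guards for galleries with $h\ge2$ holes. He also showed that there is no bound in terms of $r$ in three dimensions~\cite{V99}. Gilbers and Klein~\cite{GK} proved $d\le14$. Recently, Aiger and Har-Peled~\cite{AH} gave a computer-assisted proof of $d=6$. To our knowledge, $O(r\log r)$ has remained the best bound on the number of guards.

The logarithm in the $\varepsilon$-net theorem is needed in general~\cite{KPW}, and even for some simple geometric ranges~\cite{PT}. For other ranges it can be reduced; see Aronov et al.~\cite{AES}. Gilbers and Klein point to the question of such reductions, prompted by a result of Kirkpatrick~\cite{K}. If one measures the visible part of the \emph{boundary}, then $O(r\log\log r)$ boundary guards suffice; see King and Kirkpatrick~\cite{KK}. They cut the boundary into arcs, classify the tangents from a view point to these arcs, and place guards so that an unguarded point sees few arcs. Section~\ref{arcs-sec} follows their plan. In place of their hierarchy of arcs we use the interval chains that Alon, Kaplan, Nivasch, Sharir and Smorodinsky~\cite{AKNSS} introduced for weak $\varepsilon$-nets. By the example in Section~\ref{holes-sec}, boundary guards alone cannot improve on $O(r\log r)$ when area is measured.

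Theorem~\ref{convex-theo} resembles the problem of Danzer and Rogers, who asked whether $O(r)$ points can pierce all convex subsets of area $1/r$ of the unit square; see~\cite{SW}. We do not answer their question. We only need to pierce sets that are stopped by the boundary at both ends, and our proof uses both ends. It employs the window partition of Suri~\cite{S}, shortest path maps~\cite{GHLST}, and a covering argument in the tradition of Vitali and of C\'ordoba and Fefferman~\cite{CF}. As in~\cite{KM,V98,GK}, the absence of holes is used through the fact that a closed curve in $P$ cannot encircle a point of the exterior.

\section{Proof Technique}\label{technique-sec}

A visibility region can be large because it reaches many different parts of the boundary, or because it contains one large triangle. We use a separate set of guards for each possibility. A \emph{chord} of $P$ is a segment that connects two boundary points through the interior. Let $\Delta(x)$ denote the maximum area of a triangle in $P$ that has $x$ as a vertex.

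\begin{lemma}\label{arcs-lem}
Let $m\ge2$ points, called \emph{marks}, cut the boundary of $P$ into $m$ arcs. There is a set of $O(m)$ guards such that every point of $P$ that sees none of them sees points of only $O(\alpha(m))$ arcs, with the possible exception of points on finitely many lines.
\end{lemma}

\begin{lemma}\label{tria-lem}
For each $a>0$ there is a set of $O(|P|/a)$ guards that sees every point $x$ with $\Delta(x)\ge a$.
\end{lemma}

These facts will be shown in Sections~\ref{arcs-sec} and~\ref{tria-sec}. Let us first derive the theorems from them.

\begin{proof}[Proof of Theorem~\ref{convex-theo}]
A compact convex set $C$ contains a triangle of area at least $|C|/4$. If $x\in C$, this triangle is covered by three triangles in $C$ with vertex $x$. So $C\subseteq P$ implies $\Delta(x)\ge|C|/12$, and Lemma~\ref{tria-lem} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theo}]
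Let $a=|P|/N$, where $N\ge2$ will be chosen below. Rotate $P$ so that its vertices have distinct abscissae. We cut $P$ along the vertical chords that end at vertices, and along further vertical chords, into trapezoids of area at most $a/4$. Their adjacency graph is a tree of degree at most four, which we root at a leaf. We repeatedly detach a minimal rooted subtree of area at least $a/4$; its area is at most $a$. In this way at most $4N$ chords cut $P$ into \emph{pieces} of area at most $a$. Their endpoints are our marks. Each arc lies on the boundary of a single piece. We place the guards of both lemmas.

Let $x$ be an unguarded point that lies on none of the exceptional lines. Consider the segments in $P$ from $x$ to a fixed arc, and let $R$ be the piece of this arc. If $x\in R$, they lie in $R$. Otherwise they cross the chord $e$ of $R$ that separates $R$ from $x$, and then stay in $R$. The part of $e$ visible from $x$ is a segment, and it spans with $x$ a triangle contained in $P$. In either case the segments cover an area of at most $a+\Delta(x)<2a$. Hence
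\[
 |\vis(x)|=O\bigl(\alpha(8N)\,|P|/N\bigr).
\]
For $N=Cr\alpha(r)$ we have $\alpha(8N)\le\alpha(r)+O(\log C)$. So a large constant $C$ ensures $|\vis(x)|<|P|/(5r)$.

Now let $x$ be an arbitrary point with $|\vis(x)|\ge|P|/r$. Split the directions that lead from $x$ into $P$ into four angles of size at most $\pi/2$. One of them contains a quarter of the area of $\vis(x)$. Let $x_n$ tend to $x$ within this angle, avoiding the exceptional lines. Almost every point of $\vis(x)$ in the angle is seen by $x_n$ for all large $n$. By Fatou's lemma, $|\vis(x_n)|>|P|/(5r)$ for large $n$, so $x_n$ is guarded. The set of guarded points is closed, and therefore contains $x$.
\end{proof}

\section{Points that see many arcs}\label{arcs-sec}

In this section we prove Lemma~\ref{arcs-lem}. A \emph{$k$-chain} is a sequence of $k$ nonempty intervals of integers, each of which begins immediately after the end of its predecessor. A triple \emph{stabs} the chain if its elements belong to three different intervals of the chain.

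\begin{theorem}[Alon et al.~\cite{AKNSS}]\label{chain-theo}
For every $m$ there are a number $k=O(\alpha(m))$ and a family of $O(m)$ triples in $\{1,\dots,m\}$ such that each $k$-chain in $\{1,\dots,m\}$ is stabbed by one of the triples.
\end{theorem}

This is their bound $c\,m\,\alpha_{\lfloor k/2\rfloor}(m)$ on the number of triples, taken at $k=2\alpha(m)+O(1)$. Here $c$ is an absolute constant and $\alpha_j$ is the $j$th function of the inverse Ackermann hierarchy.

Let $u_1,\dots,u_m$ be the marks in counterclockwise order. We count them as vertices and rotate $P$ so that all vertices have distinct abscissae. If both edges at a reflex vertex point to the right, or both to the left, then the maximal vertical segment in $P$ through this vertex, its \emph{cut}, divides $P$ into three parts. We call the vertex a \emph{fork} if each part contains a mark. The cuts and the components of their complement form a tree. The smallest subtree that includes all components with marks has at most $m$ leaves, and each fork has degree three in it. So there are fewer than $m$ forks.

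We place guards at all marks and all forks. For each triple $i<j<l$ of Theorem~\ref{chain-theo} we place two more guards on the shortest path in $P$ from $u_i$ to $u_l$. One is the first point of the path that belongs to the counterclockwise boundary stretch $[u_j,u_l]$. The other is its last point that belongs to $[u_i,u_j]$. These are $O(m)$ guards.

Let $x$ be a point that sees no guard, and that lies neither on a line through two vertices nor on a vertical line through a vertex. The boundary of $\vis(x)$ consists of parts of the boundary of $P$, in their original cyclic order, and of \emph{windows}. A window is a chord on a ray from $x$. Its near end is a reflex vertex, and it cuts off a \emph{pocket} that is hidden from $x$. We call a window \emph{outward} if a counterclockwise tour of $\vis(x)$ traverses it from its near end to its far end, and \emph{inward} otherwise. The pocket of an outward window is attached to its clockwise side.

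A window is \emph{essential} if it hides a mark. Since $x$ sees no mark, the boundary points visible between two consecutive essential windows belong to one arc. Thus it suffices to bound the number of essential windows. By symmetry we consider only those to the right of $x$, and we list them in counterclockwise order.

\begin{claim}\label{run-claim}
The list does not contain $2k+1$ consecutive windows of the same kind.
\end{claim}
\begin{proof}
Suppose it contains that many consecutive outward windows; the inward case is symmetric. They hide consecutive cyclic intervals of marks, and $k$ of these intervals form a $k$-chain. So for one of our triples $i<j<l$ the marks $u_i,u_j,u_l$ are hidden by three different outward windows $w_i,w_j,w_l$, which appear in this order. The near end $z$ of $w_l$ belongs to $[u_j,u_l]$.

Let $s$ be the maximal segment in $P$ through $x$ and $z$. It consists of $w_l$ and of a second chord $s'$, which contains $x$ and meets $w_l$ in $z$. The angle from $w_i$ to $w_l$ is less than $\pi$. Therefore $w_i$ and its pocket lie in the part of $P$ that is attached to the clockwise side of $s'$. The shortest path from $u_i$ to $u_l$ must then meet both $s'$ and $w_l$. A shortest path has connected intersection with every segment in $P$, so it passes through $z$.

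On its way to $z$ the path leaves the pocket of $w_i$ and then stays in $\vis(x)$, because it crosses no window twice. The pocket of $w_i$ contains no point of $[u_j,u_l]$. Hence the first point of the path on $[u_j,u_l]$ is visible from $x$. But this point is a guard.
\end{proof}

\begin{claim}\label{switch-claim}
At most once in the list is an inward window directly followed by an outward window.
\end{claim}
\begin{proof}
Let $w,w'$ be such a pair. Consider the part of the boundary of $\vis(x)$ from $w$ to $w'$, both included, and let $z$ be its leftmost point. It is not the far end of a window, so it is a vertex of $P$. Both edges of $\vis(x)$ at $z$ point to the right, and $x$ sees $z$ from the left. So $z$ is a reflex vertex of $P$ whose edges point to the right.

The triangle bounded by the rays through $w$ and $w'$ and by the vertical line through $z$ lies in $\vis(x)$. Consequently both rays meet the cut of $z$, and $w$ and $w'$ lie in the lower and the upper right part of $z$, respectively. So do their pockets, since the cut crosses neither window. Thus both right parts of $z$ contain marks.

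Suppose that two pairs yield vertices $z_1$ and $z_2$, with $z_1$ further left. The segment $\overline{xz_1}$ and the cut of $z_1$ avoid the cut of $z_2$, so they lie in the left part of $z_2$. One of the two right parts of $z_1$ does not contain the cut of $z_2$. This part, with its mark, also lies in the left part of $z_2$. Then $z_2$ is a fork visible from $x$, a contradiction.
\end{proof}

By Claim~\ref{switch-claim} the list consists of at most four runs of windows of the same kind. By Claim~\ref{run-claim} its length is at most $8k$. So $x$ sees at most $16k$ arcs, and Lemma~\ref{arcs-lem} is proven.

\section{Points that see a large triangle}\label{tria-sec}

In this section we prove Lemma~\ref{tria-lem}. Call a simple polygon $W$ \emph{based} if it lies on one side of a line, meets this line in a segment, its \emph{base}, and if each point of $W$ sees some point of the base within $W$.

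\begin{definition}
Let $\kappa\ge1$. A \emph{$\kappa$-beam} of a based polygon $W$ is a parallelogram $B$ in the interior of $W$ with the following properties. Two sides of $B$ are parallel to the base. The line through their midpoints, the \emph{axis}, contains no vertex of $W$. The chord of $W$ that runs through $B$ along the axis is at most $\kappa$ times as long as its part in $B$.
\end{definition}

\begin{lemma}\label{beam-lem}
For fixed $\kappa$, all $\kappa$-beams of $W$ of area at least $a$ can be pierced by $O(|W|/a)$ points.
\end{lemma}

We postpone the proof and show first that this is what we need.

\begin{proof}[Proof of Lemma~\ref{tria-lem}]
We use the window partition~\cite{S}. Take an edge $e$ of $P$, and form the closure of the set of points that can be reached from the relative interior of $e$ by a segment through the interior of $P$. This is a based polygon. The rest of $P$ consists of pockets cut off by chords. Each pocket is treated recursively, with its chord in the role of $e$. The result is a partition of $P$ into based polygons that form a rooted tree. If a segment in the interior of $P$ crosses a chord from a parent to a child, it stays in that child. So it crosses at most two chords.

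We will find absolute constants $\kappa$ and $c>0$ such that every point $x$ with $\Delta(x)>0$ sees the whole of a $\kappa$-beam of area at least $c\Delta(x)$ in one of these polygons. Applying Lemma~\ref{beam-lem} to each polygon then completes the proof.

Let $T\subseteq P$ be a triangle with vertex $x$ and area $\Delta(x)$. Each chord of the partition that meets the interior of $T$ crosses two sides of a slightly smaller triangle. So there are at most three such chords, and a convex part of $T$ of area at least $|T|/4$ lies in a single based polygon $W$. After an affine map, $x$ is the origin and the other vertices of $T$ are $(1,\pm1)$, so that $\Delta(x)=1$. The inradius of a convex set is at least its area divided by its perimeter. Hence $T\cap W$ contains a disk $D$ of radius $1/20$. Choose a point $o$ within distance $1/40$ of its center such that the line through $x$ and $o$ makes an angle of at least $1/100$ with the base of $W$.

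Let $H$ be a large constant. Consider the isosceles triangle with apex $x$ whose altitude passes through $o$ and has length $H$, and whose third side has length $4/H$. Its area is $2$, so it contains a point $p\notin P$. This point lies beyond $o$, because the part of the triangle up to $o$ is contained in $T$. The reflection of the triangle in $x$ also has area $2$ and contains a point $q\notin P$. The segment $\overline{pq}$ has length at most $3H$ and passes within distance $2/H$ of $o$. Its direction differs by $O(1/H)$ from that of $\overline{xo}$. After a slight perturbation its line avoids all vertices of $W$.

Now take a parallelogram with sides of length $1/100$, parallel to $\overline{pq}$ and to the base, and centered at the point of $\overline{pq}$ nearest to $o$. It lies in the interior of $D$, so $x$ sees it, and its area is bounded below by a constant. The chord of $W$ along its axis is contained in $\overline{pq}$. So it is a $\kappa$-beam for $\kappa=300H$. Beams and ratios of areas are preserved by affine maps.
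\end{proof}

It remains to prove Lemma~\ref{beam-lem}. From now on constants may depend on $\kappa$, and $\kappa$-beams are just called beams.

\medskip
\noindent{\bf Notation.}
We use coordinates $(t,y)$ in which the base lies on the line $t=0$ and $W$ lies to its right. Non-vertical lines are identified with affine functions of $t$. A \emph{door} is a maximal vertical segment in $W$. An \emph{access path} is the graph of a continuous, piecewise linear function over an interval $[0,t]$ that is contained in $W$. We will often use the following fact.

\begin{quote}
(E) If two access paths end on the same door, at abscissa $t$, then all points vertically between them belong to $W$. In particular, no boundary point of $W$ with abscissa in $(0,t)$ lies strictly between them.
\end{quote}
Indeed, the two paths, the door and the base form a closed curve in $W$ that encircles every point strictly between the paths.

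A \emph{sight line} of a point $p$ with $t(p)>0$ is a line through $p$ whose part over $[0,t(p)]$ lies in $W$. Every such point of $W$ has one. For an interior point $p$, let $\ell_p$ be its sight line of largest slope, and let $\sigma(p)$ be this slope. Since $\ell_p$ cannot be turned further, some point of $\ell_p$ over $[0,t(p))$ is a limit of exterior points that have $t\ge0$ and lie below $\ell_p$. The rightmost such point is the \emph{anchor} of $p$. We denote its abscissa by $s(p)$ and put
\[
 \lambda(p)=t(p)-s(p)>0 .
\]
The segments from points to their anchors are those of the shortest path map of the lower end of the base. The function $\lambda$ is semialgebraic, hence measurable.

\begin{claim}\label{anchor-claim}
Suppose that $t>s(p)$ and that $\ell_p$ lies in $W$ over $[0,t]$. Let $D$ be the door it reaches at $t$.
\begin{enumerate}
\item[(i)] Every access path that ends on $D$ passes through or above the anchor of $p$.
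\item[(ii)] Suppose that $t>s(q)$, that $\ell_q$ also reaches $D$ within $W$, and that $\ell_q(t)>\ell_p(t)$. Then $s(q)\le s(p)$, and the two lines intersect at an abscissa in $[s(q),s(p)]$.
\end{enumerate}
\end{claim}
\begin{proof}
If (i) failed, the exterior points next to the anchor would violate (E). By (i), the affine function $\ell_q-\ell_p$ is nonnegative at $s(p)$ and nonpositive at $s(q)$. It is positive at $t$, so it is increasing, and (ii) follows.
\end{proof}

Consider a beam $B$ of area at least $a$. A shear $(t,y)\mapsto(t,y+ct+c')$ preserves areas, vertical distances, differences of slopes, and anchors. So, when discussing $B$, we may assume that its axis is $y=0$ and that
\[
 B=[t_0,t_0+L]\times[-w,w],\qquad 2wL\ge a .
\]
Let $b^-=(\beta^-,0)$ and $b^+=(\beta^+,0)$ be the ends of its chord. Then $\beta^-<t_0<t_0+L<\beta^+\le\beta^-+\kappa L$.

Suppose that $\beta^->0$. A sight line of $b^-$, continued along the axis, gives an access path to each door that meets $B$. If one point of $B$ had a sight line passing strictly above $b^-$, and another one had a sight line passing strictly below, then (E) would make $b^-$ an interior point. We call $B$ a \emph{floor beam} if all sight lines of its points pass through or above $b^-$. The other beams with $\beta^->0$ become floor beams when $W$ is reflected in a horizontal line, and we pierce them by applying the same construction to the reflected polygon.

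If $B$ is a floor beam, every point $p\in B$ with $y(p)<0$ satisfies
\begin{equation}\label{floor-eq}
 \sigma(p)\le\frac{y(p)}{\kappa L}<0\qquad\text{and}\qquad s(p)\le t_0 .
\end{equation}
The first statement follows from $\ell_p(\beta^-)\ge0$. For the second, note that over $[t_0,t(p)]$ everything between $\ell_p$ and the lower side of $B$ belongs to $W$, by (E), and so does a neighborhood of $B$.

We put $M=5\kappa$ and $t_1=t_0+L/2$, and distinguish two cases by means of the point $z=(t_1,-w/2)$.

\medskip
\noindent{\bf Case 1: $\beta^-=0$, or $B$ is a floor beam with $\lambda(z)\le ML$.}

The part $Q=[t_0+L/4,t_1]\times[-w,-w/2]$ of $B$ has horizontal length $L/4$ and area at least $a/16$. One of the two functions $\varphi\in\{t,\lambda\}$ satisfies
\begin{equation}\label{phi-eq}
 L/4\le\varphi(p)\le ML\qquad\text{for all }p\in Q .
\end{equation}
For $\beta^-=0$ this holds with $\varphi=t$. For a floor beam, (\ref{floor-eq}) gives $\lambda(p)\ge L/4$. Moreover, if $p\ne z$, then $\ell_z$ passes above $p$ through the door of $p$. So $s(p)\ge s(z)$ by Claim~\ref{anchor-claim}, and $\lambda(p)\le\lambda(z)\le ML$.

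For each integer $i$ take a uniformly random translate of the lattice $2^i\mathbb Z\times 2^{-i-5}a\,\mathbb Z$, in the original coordinates. Keep those of its points in the interior of $W$ at which $t$ or $\lambda$ lies in $[2^i,2^{i+3}M)$. Every lattice has density $32/a$, and every point of $W$ meets the condition for only $O(1)$ values of $i$. So the expected total number of points kept is $O(|W|/a)$. We fix translates that attain this bound.

Let $2^i\le L/4<2^{i+1}$. Then a vertical line of the $i$th lattice meets $Q$, in a segment longer than $2^{-i-5}a$. This segment contains a lattice point, which has been kept because of (\ref{phi-eq}). Thus all beams of Case~1 are pierced.

\medskip
\noindent{\bf Case 2: $B$ is a floor beam with $\lambda(z)>ML$.}

Here the beam is crossed by long, almost parallel sight lines, and we will place points along their direction. Let $z'=(t_0+L,-w/2)$ and
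\[
 \ell^-=\ell_z,\qquad \ell^+=\ell_{z'},\qquad \sigma=\sigma(z'),\qquad h=\ell^+(t_1)-\ell^-(t_1).
\]
By (\ref{floor-eq}),
\begin{equation}\label{h-eq}
 \sigma=-2h/L\qquad\text{and}\qquad w\le4\kappa h .
\end{equation}
Both lines pass through the door of $z$. By Claim~\ref{anchor-claim} they intersect at an abscissa of at most $s(z)<t_1-ML$. Hence their slopes differ by at most $h/(ML)$, and over $[\beta^-,\beta^+]$ their vertical distance lies between $h/2$ and $2h$.

\begin{definition}
The \emph{room} $R$ of $B$ is the open trapezoid between $\ell^-$ and $\ell^+$ over $(t_0,t_1)$. Its \emph{length} is the number $L$, and its \emph{class} is the power of two $\delta$ with $\delta\le h<2\delta$.
\end{definition}

By (E), $R$ lies in $W$. Its vertical sections have lengths between $\delta/2$ and $2\delta$. From (\ref{h-eq}) we get $\delta L\ge a/(16\kappa)$.

\begin{claim}\label{room-claim}
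Each point $p\in R$ has the following properties.
\begin{enumerate}
\item[(i)] We have $\lambda(p)\ge4\kappa L$, and $\ell_p$ runs strictly between $\ell^-$ and $\ell^+$ for all $t\ge\beta^-$.
\item[(ii)] We have $|\sigma(p)-\sigma|\le h/(ML)$.
\item[(iii)] The line $\ell_p$ passes strictly above $b^-$ and strictly below $b^+$, in both cases at a vertical distance of at most $12\kappa\delta$.
\end{enumerate}
\end{claim}
\begin{proof}
Apply Claim~\ref{anchor-claim} to the pairs $\ell^-,\ell_p$ and $\ell_p,\ell^+$. It shows that $s(p)\le s(z)$, and that $\ell_p$ meets both lines at abscissae of at most $s(z)<t_1-ML<\beta^-$. This gives (i) and (ii). For (iii) we use (\ref{h-eq}) and obtain
\begin{gather*}
 0\le\ell^-(\beta^-)<\ell_p(\beta^-)<\ell^+(\beta^-)\le2\kappa h,\\
 0>\ell^+(\beta^+)>\ell_p(\beta^+)>\ell^-(\beta^+)\ge-w/2-2\kappa h-2h\ge-6\kappa h .\qedhere
\end{gather*}
\end{proof}

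Separately for each class we select pairwise disjoint rooms. In each step we consider the rooms of the class that are disjoint from all rooms already selected in it, and we select one whose length is at least half the supremum of their lengths. All rooms have area $\Omega(a)$ and $W$ is bounded. So the process stops, and only finitely many classes occur. In the end, every room of length $L$ intersects a selected room of the same class and of length at least $L/2$.

Selected rooms of different classes may overlap. The next lemma says that they do not overlap much on average.

\begin{lemma}\label{pack-lem}
The sum of the products $\delta L$ over all selected rooms is $O(|W|)$.
\end{lemma}

Before proving it we use it to finish Case~2. Let $R^*$ be a selected room, with parameters $\delta,L^*,h^*,\sigma^*$. Put $\eta=y-\sigma^*t$, and consider the grid given by
\[
 t\in\frac{a}{48\kappa\delta}\,\mathbb Z,\qquad \eta\in\frac{\delta}{3}\,\mathbb Z .
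\]
We take the grid points in $W$ that differ from some point of $R^*$ by at most $2L^*$ in $t$ and by at most $C\delta$ in $\eta$, for a large constant $C$. Their number is $O(1+\delta L^*/a)=O(\delta L^*/a)$. By Lemma~\ref{pack-lem} we take $O(|W|/a)$ points in total.

Let $B$ be any beam of Case~2. Its room $R$ shares a point $p$ with a selected room $R^*$ of the same class, where $L^*\ge L/2$. Claim~\ref{room-claim}~(ii), applied to $p$ in both rooms, gives
\[
 |\sigma^*-\sigma|\le\frac{h}{ML}+\frac{h^*}{ML^*}\le\frac hL .
\]
In the coordinates of $B$ we therefore have $-3h/L\le\sigma^*\le-h/L$. So $\eta$ varies by at least $\delta/3$ along the middle third of the part of the axis in $B$, and a grid line of constant $\eta$ crosses this middle third. The grid line stays in $B$ over a horizontal distance of at least
\[
 \min\Bigl\{\frac L3,\frac{wL}{3h}\Bigr\}\ge\frac{wL}{12\kappa h}\ge\frac{a}{48\kappa\delta}.
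\]
Hence $B$ contains a grid point. Its abscissa differs from that of $p$ by at most $L\le2L^*$. Also, $\eta$ varies by $O(\delta)$ on $B$ and on the closure of $R$, and both sets contain $z$. So this grid point has been taken. This completes Case~2 and the proof of Lemma~\ref{beam-lem}, except for Lemma~\ref{pack-lem}.

\begin{proof}[Proof of Lemma~\ref{pack-lem}]
We begin with a consequence of the fact that beams are stopped at their left ends.

\begin{claim}\label{stack-claim}
Let $R$ and $R'$ be rooms of lengths $L$ and $L'$, and let $R'$ have class $\delta'$. Suppose that $q\in R$ and $p\in R'$ lie on the same door, with $p$ at least $24\kappa\delta'$ above $q$. Then $L'\ge2L$.
\end{claim}
\begin{proof}
Let $b^-$ be the left end of the chord that belongs to $R'$. By Claim~\ref{room-claim}~(iii), $\ell_p$ passes strictly above $b^-$, by at most $12\kappa\delta'$. By (E), $\ell_q$ does not pass below $b^-$. So the difference $\ell_p-\ell_q$ drops to at most half its value when we move left from the door to $b^-$, over a distance of at most $\kappa L'$. Hence the lines intersect within horizontal distance $2\kappa L'$ of the door. Claims~\ref{room-claim}~(i) and~\ref{anchor-claim}~(ii) now give $4\kappa L\le\lambda(q)\le2\kappa L'$.
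\end{proof}

Let $K\ge200\kappa$ be a power of two, to be fixed at the end. The constants hidden below do not depend on $K$. We split the selected rooms into $\log_2K$ families, such that the classes within a family differ by powers of $K$. From now on only rooms of one family are considered. Let $S$ be the sum of $\delta L$ over these rooms; it is finite.

The \emph{core} of a room consists of the middle thirds of its vertical sections. Its area is at least $\delta L/12$. A point $p$ in the core of a room $R$, of class $\delta$ and length $L$, is of at least one of the following types.
\begin{enumerate}
\item[(A)] The door of $p$ ends less than $30\kappa\delta$ above $p$.
\item[(B)] No room of smaller class contains $p$.
\item[(C)] For some $n\ge1$, $p$ lies in a room of class $\delta/K^n$ and of length at most $K^nL$.
\item[(D)] Point $p$ is not of type (A), and for some $n\ge1$ it lies in a room of class $\delta/K^n$ and of length greater than $K^nL$.
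\end{enumerate}
For each type we bound the area of its points, summed over all cores.

\medskip
{\bf Types (A) and (B).} The door of a core point extends at least $\delta/6$ above it. Since $K>180\kappa$, a point can be of type (A) for only one class. Rooms of equal class are disjoint, so it is of type (A) for only one room. Likewise, a point is of type (B) for at most one room. The two types contribute at most $2|W|$.

\medskip
{\bf Type (C).} Fix a vertical section of the core of $R$ and a number $n$, and put $\delta'=\delta/K^n$. Consider the rooms of class $\delta'$ that meet the section. The room $R$ extends at least $\delta/6>24\kappa\delta'$ below each core point. By Claim~\ref{stack-claim}, all these rooms have length at least $2L$. They meet the door in disjoint intervals of lengths between $\delta'/2$ and $2\delta'$. Order them from bottom to top. If two of them have at least $48\kappa$ others in between, then the upper one is at least twice as long as the lower one, again by Claim~\ref{stack-claim}. So only $O(n\log K)$ of them have length at most $K^nL$.

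The points of type (C) in the section therefore have total length
\[
 \sum_{n\ge1}O(n\log K)\,\frac{2\delta}{K^n}=O\Bigl(\frac{\delta\log K}{K}\Bigr).
\]
Integrating over $t$ and summing over all rooms, we get a contribution of $O(S\log K/K)$.

\medskip
{\bf Type (D).} Here we use the right ends of the beams, and we charge the area to the room of smaller class. Fix a room $R'$, of class $\delta'$ and length $L'$, and a number $n$. Put $\delta=K^n\delta'$. For $i=1,2$, let $p_i\in R'$ be a core point, not of type (A), of a room $R_i$ of class $\delta$ and length $L_i<L'/K^n$. Assume $t(p_1)\le t(p_2)$. We claim that
\begin{equation}\label{close-eq}
 t(p_2)-t(p_1)\le\kappa L_1 .
\end{equation}
Suppose not. Then the right end $b^+$ of the chord that belongs to $R_1$ has its abscissa strictly between $t(p_1)$ and $t(p_2)$. Let $\ell=\ell_{p_1}$. By Claim~\ref{room-claim}~(i), applied to $R'$, this line runs within $R'$ from $p_1$ to the door of $p_2$. It arrives within distance $2\delta'$ of $p_2$. The door contains the point $30\kappa\delta$ above $p_2$; let $\ell'$ be a sight line of that point.

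The difference $\ell'-\ell$ is at least $28\kappa\delta$ at $t(p_2)$. By Claim~\ref{anchor-claim}~(i) it is nonnegative at $s(p_1)$. Since $\lambda(p_1)\ge4\kappa L'\ge t(p_2)-t(p_1)$, it is at least $14\kappa\delta$ throughout $[t(p_1),t(p_2)]$. On the other hand, Claim~\ref{room-claim}~(iii), applied to $R_1$, shows that $b^+$ lies strictly above $\ell$, by at most $12\kappa\delta$. So the boundary point $b^+$ lies strictly between $\ell$ and $\ell'$. This contradicts (E) and proves (\ref{close-eq}).

By (\ref{close-eq}), the points of type (D) that are due to $R'$ and $n$ lie in a part of $R'$ of area at most $2\kappa\delta'L'/K^n$. Each of them belongs to only one room of class $\delta$. Summing over $n$ and $R'$, we get a contribution of $O(S/K)$.

\medskip
Altogether,
\[
 \frac S{12}\le2|W|+O\Bigl(\frac{\log K}{K}\Bigr)S .
\]
For a sufficiently large constant $K$ this implies $S\le48|W|$. Adding up the $\log_2K$ families proves the lemma.
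\end{proof}

This completes the proofs of Theorems~\ref{main-theo} and~\ref{convex-theo}.

\section{Holes and boundary guards}\label{holes-sec}

\begin{proof}[Proof of Corollary~\ref{holes-cor}]
We use a limit argument. Let $Y_n$ be uniformly bounded compact sets, such that each point outside $X$ has a neighborhood that meets only finitely many of them. Let $G_n\subseteq Y_n$ be guard sets of bounded size. A subsequence of the $G_n$ converges to a set $G\subseteq X$. If $G_n$ sees $x$ within $Y_n$ for all large $n$, then $G$ sees $x$ within $X$.

First suppose that $X$ has no holes. Take the squares of a grid of width $1/n$ that meet $X$, enlarge them slightly, and fill the holes of their union. We obtain a finite union $Y_n\supseteq X$ of disjoint simple polygons. Each point outside $X$ is joined to infinity by a path that avoids $X$. So the $Y_n$ are as required, and $|Y_n|$ tends to $|X|$. We apply Theorem~\ref{main-theo}, with the area threshold $|X|/r$, to each component of $Y_n$ that has at least this area. For large $n$ this takes $O(r\alpha(r))$ guards in total, and we pass to the limit.

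In general, choose one point in each hole. A non-vertical line that avoids these points splits them into upper and lower points, and there are $O(h^2)$ such splittings. For each splitting, draw vertical rays upwards from the upper points and downwards from the lower points. Let $Y_n$ be $X$ without the open $1/n$-neighborhood of the rays. It has no holes. By the first part, $O(hr\,\alpha(hr))$ guards see all points that see an area of at least $|X|/(2(h+1)r)$ within $Y_n$. We pass to the limit, and take the union over all splittings.

Let $|\vis(x)|\ge|X|/r$, and suppose that $x$ shares its abscissa with no chosen point. The lines through $x$ induce at most $h+1$ splittings. The lines of one splitting therefore cover an area of at least $|X|/((h+1)r)$ of $\vis(x)$. They miss the rays of this splitting. So for large $n$, point $x$ sees at least half of that area within $Y_n$, and it is guarded. The remaining points $x$ are handled by repeating the construction with chosen points of different abscissae.
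\end{proof}

Finally, we show that neither of our two main theorems holds for guards on the boundary.

\begin{theorem}\label{boundary-theo}
For every $n\ge2$ there is a simple polygon $P$ in which each point lies in a convex subset of area at least $|P|/(64n)$, but which cannot be covered by fewer than $n\lfloor\log_4 2n\rfloor$ guards on its boundary.
\end{theorem}
\begin{proof}
Let $w=1/(2n)$. To the hall $[-1,2]\times[0,1-\varepsilon]$ we attach the slots $[i/n-w,i/n]\times[-1,0]$, for $1\le i\le n$. For each $i$ and each $j\ge1$ with $4^j\le2n$ we add a triangle $T_{ij}$. One of its sides is the part $\{i/n\}\times[-2\cdot4^{-j},-4^{-j}]$ of the right wall of slot $i$. Its apex is $(i/n-D_{ij},1)$, where the numbers $D_{ij}\in[4^jw/4,\,4^jw/2]$ are chosen so that all apices are distinct.

The triangle passes through the mouth of its slot without touching the corners, and its area is at least $w/8$. For small $\varepsilon$ the tips that stick out of the hall are disjoint, so the union $P$ is a simple polygon of area at most $4$. The hall, the slots and the triangles are convex, and each has area at least $1/(16n)\ge|P|/(64n)$. The apex of $T_{ij}$ sees only $T_{ij}$, and the triangles meet the boundary of $P$ in pairwise disjoint sets. So each apex needs a boundary guard of its own.
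\end{proof}

\section{Conclusions}

Bounds on the VC-dimension control the constant in front of $r\log r$ in the number of guards. By using the geometry of area directly we have shown that the worst-case number of guards lies between $\Omega(r)$ and $O(r\,\alpha(r))$, and that it is $\Theta(r)$ if every point lies in a large convex subset. We do not know whether the factor $\alpha(r)$ is necessary. It enters our proof only through Lemma~\ref{arcs-lem}, which makes no use of area. Another open question is whether the dependence on $h$ in Corollary~\ref{holes-cor} can be made logarithmic, as in Valtr's bound, while the dependence on $r$ stays almost linear.

\end{document}
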